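\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\omg}{\omega_1}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\rs}{{\upharpoonright}}

\title{Locally compact \lowercase{a}D, non linearly D-spaces in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC two 0-dimensional, scattered, first countable $T_2$ spaces which are aD but not linearly D. One is locally compact and locally countable, and the other has size $\omg$. A single space can have all these properties if $\bb=\omg$, but not under PFA. We also show that a normal example of Lindel\"of number $\omg$ exists if and only if $2^\omega=2^{\omg}$.
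\end{abstract}

\maketitle

\section{Introduction}

Property aD, due to Arhangel'skii and Buzyakova \cite{AB}, and the linear D property, due to Guo and Junnila \cite{GJ}, are two weakenings of van Douwen's property D. Their relationship is the subject of the following questions.\\

\textbf{Problem} (\cite[4.6]{Arh}). Must a Tychonoff aD-space be D?\\

\textbf{Problem} (\cite[2.12]{GJ}). Must an aD-space at least be linearly D?\\

D. Soukup \cite{S2} answered both in ZFC with a 0-dimensional, scattered, aD, non linearly D-space. His proof uses club guessing and splits into three cases according to cardinal arithmetic. In each case the space has size at least $\omega_2$ and is neither first countable nor locally Lindel\"of. Indeed, property aD is obtained from neighborhoods which contain large closed discrete sets.

Earlier, in \cite{S1}, Soukup had built a locally compact, locally countable example of size $\omg$ from $\diamondsuit^*$. He deduced from a theorem of Balogh that under MA no locally compact, locally countable example has size less than $\cont$. The same paper gives in ZFC a locally compact, locally countable, non linearly D-space with one consequence of aD, namely that extent equals Lindel\"of number in every closed subspace. Recently Tsaban \cite{Ts} constructed a regular, hereditarily Lindel\"of non D-space from CH. Being Lindel\"of, that space is both aD and linearly D.

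Our main result shows that local compactness needs no extra axiom, and neither does the least possible size.

\begin{thm}\label{main}
There are 0-dimensional, scattered, first countable $T_2$ spaces $X$ and $X'$ which are aD and not linearly D, such that
\begin{enumerate}[(1)]
\item $X$ is locally compact, locally countable, submetrizable and of size $\cont$,
\item $X'$ has size $\omg$.
\end{enumerate}
\end{thm}

The two examples cannot be merged in ZFC. In fact, neither of the two local properties in (1) can be added to (2).

\begin{thm}\label{small}
\begin{enumerate}[(1)]
\item If $\bb=\omg$ then there is a locally compact, locally countable, aD, non linearly D $T_2$ space of size $\omg$. Under the P-ideal dichotomy the converse holds as well.
\item Under PFA every regular, locally Lindel\"of aD-space of size less than $\cont$ is linearly D.
\end{enumerate}
\end{thm}

Normality cannot be added in ZFC either, and at $\omg$ we find the exact hypotheses.

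\begin{thm}\label{normal}
\begin{enumerate}[(1)]
\item There is a normal, aD, non linearly D-space of Lindel\"of number $\omg$ iff $2^\omega=2^{\omg}$.
\item The space $X'$ in Theorem \ref{main} can be chosen normal iff there is an uncountable Q-set.
\item If $2^\mu<2^{\mu^+}$ for every infinite $\mu$, then all normal aD-spaces are linearly D.
\end{enumerate}
\end{thm}

As in \cite{S1,S2}, the spaces of Theorem \ref{main} consist of closed discrete levels. The new feature is a second partition, into compact \emph{columns} which cross the levels. Sliding down its column, a point can pass the open set assigned to it to a point on a fixed lower level. This replaces the large neighborhoods of \cite{S2}.

Sections \ref{defsec} and \ref{notesec} are preliminary. In Section \ref{colsec} we define rich column spaces and prove that they are aD and not linearly D. Section \ref{consec} describes a general way of making column spaces locally compact, and Section \ref{exsec} contains the examples and the proof of Theorem \ref{main}. Theorems \ref{small} and \ref{normal} are proved in Sections \ref{limsec} and \ref{normsec}.

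\section{Definitions}\label{defsec}

All spaces are $T_2$, and $L(X)$ denotes the Lindel\"of number of $X$. An \emph{open neighborhood assignment} (ONA) gives each $x\in X$ an open set $U(x)\ni x$. A \emph{kernel} for $U$ is a closed discrete set $D$ with $X=\bigcup U[D]$. A family of sets is \emph{monotone} if it is a chain under inclusion.

\begin{dfn}
A space is \emph{D} if every ONA has a kernel, and \emph{linearly D} if every ONA with monotone range has a kernel.

Given an open cover $\UU$ of $X$, call a closed $F\subseteq X$ \emph{$\UU$-good} if there are a closed discrete $D\subseteq F$ and $\phi:D\to\UU$ such that $d\in\phi(d)$ for $d\in D$ and $\phi[D]$ covers $F$. The space $X$ is \emph{aD} if every closed set is $\UU$-good for every open cover $\UU$.
\end{dfn}

\begin{thm}[{\cite[Theorem 2.2]{GJ}}]\label{GJthm}
A space $X$ is linearly D iff for each monotone open cover $\UU$ with $X\notin\UU$, some closed discrete set is contained in no member of $\UU$.
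\end{thm}

The next claim is a variant of the standard fact that a countable union of closed discrete sets is D.

\begin{clm}\label{good}
Let $\UU$ be an open cover of $X$. A closed set $F$ is $\UU$-good in each of the following cases.
\begin{enumerate}[(a)]
\item $F\subseteq\bigcup_{n<\omega}Z_n$, where each $Z_n$ is closed discrete or belongs to $\UU$.
\item There are a closed discrete $D\subseteq F$ and $\phi:D\to\UU$, with $d\in\phi(d)$ for $d\in D$, such that $F\setminus\bigcup\phi[D]$ is $\UU$-good.
\end{enumerate}
\end{clm}
\begin{proof}
(a) We define sets $D_n$ and $\phi\rs D_n$ recursively. Let $Z'_n$ be the part of $F\cap Z_n$ not covered by $\phi[\bigcup_{m<n}D_m]$. If $Z'_n$ is closed discrete, let $D_n=Z'_n$ and choose any $\phi(d)\in\UU$ containing $d$, for $d\in D_n$. Otherwise $Z_n\in\UU$, and we let $D_n=\{d\}$ for some $d\in Z_n'$ and put $\phi(d)=Z_n$. Each point of $F$ lies in a member of some $\phi[D_n]$, and this open set misses $D_m$ for $m>n$. So $\bigcup_n D_n$ is closed discrete.

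(b) holds because the union of two closed discrete sets is closed discrete.
\end{proof}

We write $\bb$ for the least size of a $<^*$-unbounded subset of $\omega^\omega$, and $\pp$ for the pseudo-intersection number. A \emph{Q-set} is a subspace of $2^\omega$ in which every subset is $F_\sigma$.

\section{Notes on unbounded sets}\label{notesec}

Let $P=\omg\times2^\omega$ be the product of the ordinal space $\omg$ and the Cantor set, with projections $\pi:P\to\omg$ and $\rho:P\to2^\omega$. We call $\pi(x)$ the \emph{level} of $x$. For $s\in2^{<\omega}$ let $[s]=\{r\in2^\omega:s\subseteq r\}$. The \emph{boxes} $[0,\beta]\times[s]$ and $(\alpha,\beta]\times[s]$ are compact and open, and they form a base of $P$. A set $A\subseteq P$ is \emph{bounded} if $\pi[A]$ is countable, and \emph{thin} if $\rho\rs A$ is countable-to-one.

For each limit $\delta<\omg$ fix a strictly increasing cofinal map $c_\delta:\omega\to\delta$. For $k<\omega$ and $p=(\delta,r)\in P$ let
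$$I^k_\delta=(c_\delta(k),c_\delta(k+1)],\qquad V_p^k=I^k_\delta\times[r\rs k].$$
The boxes $V^k_p$, $k<\omega$, are pairwise disjoint, and each neighborhood of $p$ contains all but finitely many of them. Hence any union of them is clopen in $P\setminus\{p\}$.

\begin{dfn}
For $A\subseteq P$ and $s\in2^{<\omega}$ let $A^s=A\cap(\omg\times[s])$. Let
\begin{itemize}
\item $T(A)=\{s\in 2^{<\omega}:A^s\text{ is unbounded}\}$,
\item $K(A)=\{r\in2^\omega:r\rs n\in T(A)\text{ for all }n\}$,
\item $C_0(A)$ be the set of limit $\delta<\omg$ such that $\pi[A^s]\cap\delta$ is cofinal in $\delta$ for all $s\in T(A)$,
\item $C(A)$ be the set of accumulation points of $C_0(A)$ in $\omg$.
\end{itemize}
\end{dfn}

The set $K(A)$ is closed, and it is empty if $A$ is bounded. As $T(A)$ is countable, $C(A)\subseteq C_0(A)$ are clubs.

\begin{clm}\label{core}
Let $A\subseteq P$ be thin.
\begin{enumerate}[(a)]
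\item The set $\bigcup\{A^s:s\notin T(A)\}=\{x\in A:\rho(x)\notin K(A)\}$ is bounded.
\item $K(A)\cap[s]\cap\rho[A]$ is uncountable for all $s\in T(A)$. In particular, if $A$ is unbounded then $K(A)$ is nonempty and perfect.
\item If $\delta\in C_0(A)$ and $r\in K(A)$ then $(\delta,r)$ is in the closure of $A\cap(\delta\times2^\omega)$.
\item If $\delta\in C(A)$ then there is an infinite $a\subseteq\omega$ such that $A\cap V^k_{(\delta,r)}\ne\emptyset$ for all $k\in a$ and $r\in K(A)$.
\end{enumerate}
\end{clm}
\begin{proof}
The set in (a) is a countable union of bounded sets. Part (b) follows from (a) and thinness, and (c) is immediate from the definitions. For (d) let $a=\{k:C_0(A)\cap I^k_\delta\neq\emptyset\}$. This set is infinite since $C_0(A)\cap\delta$ is cofinal in $\delta$. If $\beta\in C_0(A)\cap I^k_\delta$ and $r\in K(A)$, then $V^k_{(\delta,r)}$ is a neighborhood of $(\beta,r)$, so it meets $A$ by (c).
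\end{proof}

\section{Column spaces and property \lowercase{a}D}\label{colsec}

For $X\subseteq P$ we write $X_\alpha$, $X_{<\alpha}$ and $X_{\le\alpha}$ for the sets of points of $X$ whose level is $\alpha$, less than $\alpha$ and at most $\alpha$, respectively.

\begin{dfn}
A \emph{column space} is a thin, unbounded set $X\subseteq P$ with a topology refining the one inherited from $P$, together with a partition of $X$ into sets called \emph{columns}, such that
\begin{enumerate}[(i)]
\item every $X_\alpha$ is discrete,
\item $\pi$ maps each column $L$ homeomorphically onto an interval $[0,h(L)]$, where $h(L)<\omg$.
\end{enumerate}
For $\alpha\le h(L)$ we denote by $L(\alpha)$ the point of $L$ on level $\alpha$.
\end{dfn}

In a column space the sets $X_\alpha$ are closed discrete and the sets $X_{\le\alpha}$ are clopen. The space is scattered, since in any nonempty subset the points of least level are isolated.

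\begin{dfn}
A column space $X$ is \emph{rich} if the following holds. Suppose that $F_n\subseteq X$ is closed unbounded and $\delta_n\in C(F_n)$ for $n<\omega$, and that
$$\rho[X]\cap\bigcap_{n<\omega}K(F_n)\text{ is uncountable.}$$
Then there is a column $L$ such that $\delta_n\le h(L)$ and $L(\delta_n)\in F_n$ for all $n<\omega$.
\end{dfn}

\begin{clm}\label{nlin}
A rich column space $X$ is not linearly D.
\end{clm}
\begin{proof}
Let $F$ be closed unbounded. By Claim \ref{core}(b) we may apply richness with $F_n=F$ and distinct $\delta_n\in C(F)$. So $F$ meets some column in an infinite set. Columns are compact, hence $F$ is not discrete. Thus all closed discrete sets are bounded, and the ONA $x\mapsto X_{\le\pi(x)}$ has no kernel.
\end{proof}

\begin{thm}\label{aD}
A rich column space $X$ is aD.
\end{thm}
\begin{proof}
Let $\UU$ be an open cover. Working down from the top, split each column into finitely many intervals, called \emph{pieces}, such that each piece starts on a non-limit level and lies in a member of $\UU$. Choose one such member for each piece. For $x\in X$ let $U(x)$ be the member chosen for the piece containing $x$, and let $b(x)$ be the least level of this piece. Note that $b(x)<\pi(x)$ whenever $\pi(x)$ is a limit.

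Bounded closed sets are $\UU$-good by Claim \ref{good}(a). Let $F$ be closed unbounded. By Claim \ref{good}(b) it suffices to find $\beta<\omg$ such that
\begin{equation}\label{goal}
F\setminus\bigcup U[F\cap X_\beta]\text{ is bounded.}
\end{equation}
Let $G$ be the set of those points $L(\alpha)\in F$, with $L$ a column, for which $L(\beta)\in F$ for all $\beta\in C(F)\cap\alpha$. For $\gamma<\omg$ let
$$F_\gamma=F\setminus\bigcup\{U(x)\cap X_{\le\pi(x)}:x\in G,\ b(x)\le\gamma\}.$$
These sets are closed and decrease with $\gamma$.

We claim that some $F_\gamma$ is bounded. Suppose not. The sets $T(F_\gamma)$ form a decreasing $\omg$-sequence of subsets of $2^{<\omega}$, so they are constant from some $\gamma^*$ on. Then $K(F_{\gamma^*})$ is contained in $K(F)$ and in every $K(F_\gamma)$, and it meets $\rho[X]$ in an uncountable set by Claim \ref{core}(b). Take a limit $\delta$ in the diagonal intersection of the clubs $C(F_\gamma)$, and apply richness to the countably many pairs
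$$(F_\gamma,\delta)\ \text{ for }\gamma<\delta,\qquad (F,\beta)\ \text{ for }\beta\in C(F)\cap\delta.$$
We get a column $L$ such that $x=L(\delta)$ belongs to $G$ and to $F_\gamma$ for all $\gamma<\delta$. Since $b(x)<\delta$, we have $x\in F_{b(x)}$. This is impossible, because $U(x)\cap X_{\le\delta}$ was removed in the definition of $F_{b(x)}$.

Fix $\gamma$ with $F_\gamma$ bounded, and let $\gamma\le\beta\in C(F)$. Suppose that $z\in F\setminus F_\gamma$ and $\pi(z)>\beta$. Then $z\in U(x)$ for some $x=L(\alpha)\in G$ with
$$b(x)\le\gamma\le\beta<\pi(z)\le\alpha.$$
We have $L(\beta)\in F$ because $x\in G$. Moreover $L(\beta)$ and $x$ lie in the same piece, so $z\in U(L(\beta))$. Hence the set in \eqref{goal} is contained in $F_\gamma\cup X_{\le\beta}$.
\end{proof}

\section{The general locally compact construction}\label{consec}

We refine the topology of $P$ in the manner of the Kunen line \cite{JKR} and of van Douwen \cite{vD}. The difference is that each step adds a whole column, and that the levels have to stay discrete.

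\begin{lemma}\label{glue}
Let $\lambda$ be an ordinal. For $\xi<\lambda$ let $h_\xi<\omg$, let $P_\xi=[0,h_\xi]\times2^\omega$, and let $L_\xi$ be the graph of a continuous map $[0,h_\xi]\to2^\omega$. Suppose that the sets $L_\xi$ are pairwise disjoint, and that $S_\xi\subseteq P_\xi\cap\bigcup_{\eta<\xi}L_\eta$ is such that
\begin{enumerate}[(1)]
\item $S_\xi$ has finitely many points on each level,
\item every neighborhood of $L_\xi$ in $P$ contains all but finitely many points of $S_\xi$.
\end{enumerate}
Then $X=\bigcup_{\xi<\lambda}L_\xi$ has a locally compact, locally countable, first countable, 0-dimensional topology $\tau$ in which every $X_\alpha$ is discrete. Moreover, $\tau$ refines the topology inherited from $P$ and agrees with it on each $L_\xi\cup S_\xi$.
\end{lemma}
\begin{proof}
By recursion we define countable sets $Q_\xi$ with $L_\xi\cup S_\xi\subseteq Q_\xi\subseteq\bigcup_{\eta\le\xi}L_\eta$ such that
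\begin{enumerate}[(i)]
\item $Q_\xi$ has finitely many points on each level,
\item if $x\in Q_\xi\cap L_\eta$ then $O\cap Q_\eta\subseteq Q_\xi$ for some box $O\ni x$.
\end{enumerate}
At step $\xi$ fix a compatible metric on the compact space $P_\xi$ and an injection $e:[0,h_\xi]\to\omega$. List $S_\xi$ without repetitions as $\{x_n:n<N\}$, where $N\le\omega$, and let $\eta_n<\xi$ be such that $x_n\in L_{\eta_n}$. Choose a box $O_n\subseteq P_\xi$ around $x_n$, of diameter less than $2^{-n}$, which misses the finitely many levels $\alpha$ with $e(\alpha)<e(\pi(x_n))$. Let
$$Q_\xi=L_\xi\cup\bigcup_{n<N}(O_n\cap Q_{\eta_n}).$$
A level $\alpha$ can meet $O_n$ only if $e(\pi(x_n))\le e(\alpha)$, and by (1) this holds for only finitely many $n$. So (i) follows from the inductive hypothesis. Condition (ii) is trivial for $\eta=\xi$. For $x\in O_n\cap Q_{\eta_n}$, intersect $O_n$ with the box given by (ii) for $Q_{\eta_n}$. This completes the recursion. By (2) and the compactness of $L_\xi$ we also have:
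\begin{enumerate}[$(*)$]
\item every neighborhood of $L_\xi$ in $P$ contains $O_n$ for all but finitely many $n$.
\end{enumerate}

Let $V\subseteq X$ belong to $\tau$ iff for every $\eta<\lambda$ and $x\in V\cap L_\eta$ there is a box $O\ni x$ with $O\cap Q_\eta\subseteq V$. This is a topology, it refines the inherited one, and each $Q_\xi$ is open by (ii).

We show by induction that $Q_\xi$ is $\tau$-compact. Given a $\tau$-open cover of $Q_\xi$, each $x\in L_\xi$ lies in a box whose trace on $Q_\xi$ is contained in a member of the cover. Finitely many of these boxes cover $L_\xi$, and by $(*)$ they cover $O_n$ for all but finitely many $n$. Each of the remaining sets $O_n\cap Q_{\eta_n}$ is a closed subset of the $\tau$-compact set $Q_{\eta_n}$. So there is a finite subcover.

By compactness the two topologies agree on $Q_\xi$. Thus the sets $Q_\xi$ form an open cover of $(X,\tau)$ by countable, compact, metrizable sets. Together with (i), this gives all the assertions.
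\end{proof}

\section{Three rich column spaces}\label{exsec}

The first example uses van Douwen's method \cite{vD} of listing the countable families of countable sets whose closures have uncountably many common points.

\begin{prop}\label{ex1}
There is a locally compact, locally countable, first countable, 0-dimensional rich column space of size $\cont$ on which $\rho$ is injective.
\end{prop}
\begin{proof}
A \emph{task} is a sequence $t=\langle(A_n,\delta_n):n<\omega\rangle$ such that $\delta_n<\omg$ is a limit, $A_n\subseteq\delta_n\times2^\omega$ is countable, and the closed set
$$Z_t=\{r\in2^\omega:(\delta_n,r)\in\mathrm{cl}_P A_n\text{ for all }n\}$$
is uncountable. There are $\cont$ tasks. List them as $\langle t_\xi:\xi<\cont\rangle$, each one cofinally often.

We define $L_\xi$ and $S_\xi$ recursively. Let $t_\xi=\langle(A_n,\delta_n):n<\omega\rangle$, let $h_\xi=\sup_n\delta_n$, and let $X^\xi=\bigcup_{\eta<\xi}L_\eta$. The set $Z_{t_\xi}$ contains $\cont$ disjoint copies of the Cantor set and $|X^\xi|<\cont$, so one of these copies misses $\rho[X^\xi]$. Let $L_\xi$ be the graph of an embedding of $[0,h_\xi]$ into that copy. Then $L_\xi(\delta_n)\in\mathrm{cl}_PA_n$ for all $n$.

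If $\bigcup_nA_n\not\subseteq X^\xi$, let $S_\xi=\emptyset$. Otherwise let $\langle n_k:k<\omega\rangle$ list each natural number infinitely often, and fix a compatible metric on $[0,h_\xi]\times2^\omega$. Pick $x_k\in A_{n_k}$ within distance $2^{-k}$ of $L_\xi(\delta_{n_k})$. The levels of the possible choices are cofinal in $\delta_{n_k}$, so we can put the points $x_k$ on distinct levels. Let $S_\xi=\{x_k:k<\omega\}$.

Lemma \ref{glue} gives a topology on $X=\bigcup_{\xi<\cont}L_\xi$. By construction $\rho$ is injective on $X$, so $X$ is thin. It is unbounded, since every limit $\delta$ occurs in a task: take all $A_n$ dense in $\delta\times2^\omega$. Hence $X$ is a column space with columns $L_\xi$.

Let $F_n$ and $\delta_n$ be as in the definition of richness. Choose a countable $A_n\subseteq F_n\cap X_{<\delta_n}$ which is dense in this set in the topology of $P$, and let $t=\langle(A_n,\delta_n):n<\omega\rangle$. Claim \ref{core}(c) gives $\bigcap_nK(F_n)\subseteq Z_t$, so $t$ is a task. Since $cf(\cont)>\omega$, there is $\xi$ with $t_\xi=t$ and $\bigcup_nA_n\subseteq X^\xi$. For each $n$, a sequence from $A_n\cap S_\xi$ converges to $L_\xi(\delta_n)$ in $P$. It converges in $X$ too, as the two topologies agree on $L_\xi\cup S_\xi$. Thus $L_\xi(\delta_n)\in F_n$.
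\end{proof}

\begin{center}$\star$\end{center}

The other two examples have the same underlying set. Fix any distinct $r_\xi\in2^\omega$ for $\xi<\omg$, and let
$$L_\xi=[0,\xi]\times\{r_\xi\},\qquad \Delta=\bigcup_{\xi<\omg}L_\xi.$$
The set $\Delta$ is thin, unbounded and of size $\omg$.

\begin{prop}\label{ex2}
$\Delta$ has a first countable, 0-dimensional topology which makes it a rich column space.
\end{prop}
\begin{proof}
For $p\in\Delta$ on a limit level and $m<\omega$ let
$$W_m(p)=\{p\}\cup\bigcup_{k\ge m}(\Delta\cap V^k_p).$$
Refine the inherited topology by declaring these sets open and by isolating the points on non-limit levels. In the inherited topology $W_m(p)$ is closed, $W_m(p)\setminus\{p\}$ is open, and every neighborhood of $p$ contains some $W_m(p)$. So the sets $W_m(p)$, $m<\omega$, form a clopen base at $p$ in the new topology. The levels are discrete, and $W_m(\delta,r_\xi)\cap L_\xi=(c_\delta(m),\delta]\times\{r_\xi\}$. Thus $\Delta$ is a column space with columns $L_\xi$.

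Given $F_n$ and $\delta_n$ as in the definition of richness, take $\xi\ge\sup_n\delta_n$ with $r_\xi\in\bigcap_nK(F_n)$. By Claim \ref{core}(d) every $W_m(\delta_n,r_\xi)$ meets $F_n$. Hence $L_\xi(\delta_n)\in F_n$.
\end{proof}

The sets $S_\xi$ in the next proof are modeled on Todor\v{c}evi\'c's construction of a locally compact S-space from $\bb=\omg$ \cite[Chapter 2]{T1}.

\begin{prop}\label{ex3}
If $\bb=\omg$ then $\Delta$ has a locally compact, locally countable topology which makes it a rich column space.
\end{prop}
\begin{proof}
Fix a $<^*$-increasing, unbounded sequence $\langle f_\xi:\xi<\omg\rangle$ in $\omega^\omega$. Every uncountable subsequence of it is unbounded. As in the usual construction of an Aronszajn tree, fix injections $e_\xi:\xi\to\omega$ such that $e_\xi\rs\eta$ and $e_\eta$ differ at finitely many places whenever $\eta<\xi<\omg$. Let $S^k_\xi$ be the finite set of points $(\alpha,r_\eta)$ with $\alpha\le\eta<\xi$ and
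$$r_\eta\rs k=r_\xi\rs k,\qquad k\le e_\xi(\alpha)\le f_\xi(k),\qquad e_\xi(\eta)\le f_\xi(k).$$
Let $S_\xi=\bigcup_kS_\xi^k$. Level $\alpha$ meets $S^k_\xi$ only if $k\le e_\xi(\alpha)$, and each neighborhood of $L_\xi$ in $P$ contains $[0,\xi]\times[r_\xi\rs k]$ for large $k$. So Lemma \ref{glue} applies and makes $\Delta$ a column space.

Let $F_n$ and $\delta_n$ be as in the definition of richness, and let $K=\bigcap_nK(F_n)$. Choose a countable $A_n\subseteq F_n\cap\Delta_{<\delta_n}$ which is dense in this set in the topology of $P$. Take $\theta<\omg$ such that $\delta_n\le\theta$ and $A_n\subseteq\bigcup_{\eta<\theta}L_\eta$ for all $n$. There are only countably many restrictions $e_\xi\rs\theta$, so there are $e$ and an uncountable $Z\subseteq\omg\setminus\theta$ such that $r_\xi\in K$ and $e_\xi\rs\theta=e$ for all $\xi\in Z$.

Let $k<\omega$. For each $n\le k$ and each $s\in2^k$ with $[s]\cap K\ne\emptyset$, use Claim \ref{core}(c) to pick
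$$x(n,s)=(\alpha,r_\eta)\in A_n\quad\text{with}\quad s\subseteq r_\eta,\ \ \alpha>c_{\delta_n}(k),\ \ e(\alpha)\ge k.$$
Let $g(k)$ bound the values $e(\alpha)$ and $e(\eta)$ for these finitely many points. There is $\xi\in Z$ such that $f_\xi(k)\ge g(k)$ for infinitely many $k$. Fix $n$. For such $k\ge n$ the points $x(n,r_\xi\rs k)$ lie in $S_\xi\cap F_n$, and they converge to $L_\xi(\delta_n)$ in $P$, hence in the new topology. So $L_\xi(\delta_n)\in F_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X$ from Proposition \ref{ex1} and $X'$ from Proposition \ref{ex2}. Both are scattered. They are aD by Theorem \ref{aD}, and not linearly D by Claim \ref{nlin}. Finally, $X$ is submetrizable since $\rho:X\to2^\omega$ is a continuous injection.
\end{proof}

\section{When \lowercase{a}D implies linearly D}\label{limsec}

All our restrictions on examples come from one observation.

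\begin{lemma}\label{obs}
Suppose that $X$ is aD and not linearly D. Then there are a regular $\kappa$ with $\omega<\kappa\le L(X)$ and a set $A\in[X]^\kappa$ such that for every $B\in[A]^\kappa$
\begin{enumerate}[(a)]
\item $B$ is not closed discrete in $X$,
\item there is $B_0\in[B]^{<\kappa}$ whose closure contains a closed discrete set of size $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem \ref{GJthm} and pass to a cofinal subfamily. We get an infinite regular $\kappa$ and a strictly increasing open cover $\langle V_\alpha:\alpha<\kappa\rangle$ such that every closed discrete set lies in some $V_\alpha$. Clearly $\kappa\le L(X)$. Let $A$ consist of one point from each $V_{\alpha+1}\setminus V_\alpha$. Then $|A\cap V_\alpha|<\kappa$ for all $\alpha$, which gives (a). If $\kappa=\omega$ then $A$ would be closed discrete, so $\kappa>\omega$.

Apply property aD to $\overline B$ and this cover. Fewer than $\kappa$ members cannot cover $B$, so we get a closed discrete $D\subseteq\overline B$ with $|D|\ge\kappa$. If $D\subseteq V_\alpha$ then $D\subseteq\overline{B\cap V_\alpha}$, which proves (b).
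\end{proof}

Let $\II$ be an ideal of countable subsets of a set $A$, containing the finite sets. It is a \emph{P-ideal} if for any $I_n\in\II$, $n<\omega$, there is $I\in\II$ with all $I_n\setminus I$ finite. The \emph{P-ideal dichotomy} (PID) says that for every P-ideal one of the following holds:
\begin{itemize}
\item there is an uncountable $B\subseteq A$ with $[B]^{\omega}\subseteq\II$,
\item $A$ is a countable union of sets $B$ with $[B]^\omega\cap\II=\emptyset$.
\end{itemize}
PFA implies PID \cite{T2}, and it is well known to imply $\pp=\cont=\omega_2$. Our use of the dichotomy follows Eisworth and Nyikos \cite{EN} and Nyikos and Zdomskyy \cite{NZ}.

\begin{thm}\label{pid}
Assume PID, and let $X$ be a regular aD-space with $L(X)\le\omg$. Then $X$ is linearly D in each of the following cases:
\begin{enumerate}[(1)]
\item $\pp>\omg$ and $X$ is locally Lindel\"of,
\item $\bb>\omg$ and $X$ is locally compact and first countable.
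\end{enumerate}
\end{thm}
\begin{proof}
Suppose not, and take $A$ from Lemma \ref{obs}. Here $\kappa=\omg$. Let $\WW$ be an open cover of size at most $\omg$ whose members have Lindel\"of closures in case (1), and compact closures in case (2). Let $\II$ consist of the countable subsets of $A$ which meet every $W\in\WW$ in a finite set.

In both cases $\bb>\omg$, and this makes $\II$ a P-ideal. Indeed, given infinite sets $I_n\in\II$, enumerate each in type $\omega$. For $W\in\WW$ choose $g_W\in\omega^\omega$ so that $I_n\cap W$ lies among the first $g_W(n)$ elements of $I_n$. Let $g$ eventually dominate every $g_W$, remove the first $g(n)$ elements from $I_n$, and take the union.

An uncountable $B$ with $[B]^\omega\subseteq\II$ would be closed discrete, contrary to Lemma \ref{obs}(a). So PID gives an uncountable $B\subseteq A$ with $[B]^\omega\cap\II=\emptyset$. By Lemma \ref{obs}(b) there is a countable $B_0\subseteq B$ whose closure contains an uncountable closed discrete set $D$. We reach a contradiction by finding an infinite subset of $B_0$ in $\II$.

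(1) Since $\overline{B_0}$ is not Lindel\"of, $B_0\setminus\bigcup\WW'$ is infinite for every finite $\WW'\subseteq\WW$. As $\pp>\omg$, these sets have an infinite pseudo-intersection in $B_0$, and it belongs to $\II$.

(2) Take distinct $z_n\in D$ and a decreasing neighborhood base $\{N_k(z_n):k<\omega\}$ at each $z_n$. For $W\in\WW$ the compact set $\overline W$ contains only finitely many $z_n$. So there is $f_W\in\omega^\omega$ with $N_{f_W(n)}(z_n)\cap W=\emptyset$ for almost all $n$. Let $f$ eventually dominate every $f_W$, and pick $y_n\in B_0\cap N_{f(n)}(z_n)$. Each $W$ contains $y_n$ for only finitely many $n$. Since $\WW$ is a cover, $\{y_n:n<\omega\}$ is infinite, and it belongs to $\II$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
The example in (1) is given by Proposition \ref{ex3}, Claim \ref{nlin} and Theorem \ref{aD}. Locally compact, locally countable spaces are first countable, so the converse follows from Theorem \ref{pid}(2). Part (2) follows from Theorem \ref{pid}(1).
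\end{proof}

\section{Normal examples}\label{normsec}

We start with the necessary conditions. They combine Lemma \ref{obs} with classical arguments of Jones and Heath from the normal Moore space problem (see \cite{Ta}).

\begin{prop}\label{nec}
Let $X$ be normal, aD and not linearly D. Then $2^\mu=2^{\mu^+}$ for some infinite $\mu<L(X)$. If moreover $X$ is first countable and $L(X)\le\omg$, then there is an uncountable Q-set.
\end{prop}
\begin{proof}
Lemma \ref{obs} gives $\mu<\kappa\le L(X)$, a set $B_0$ of size $\mu$, necessarily infinite, and a closed discrete $D\subseteq\overline{B_0}$ of size $\kappa$. For $Z\subseteq D$ choose an open $O_Z\supseteq Z$ whose closure misses $D\setminus Z$. Then $Z=D\cap\overline{O_Z\cap B_0}$, so $2^{\mu^+}\le2^\kappa\le2^\mu$.

Under the additional assumptions $B_0$ is countable. For $z\in D$ fix a neighborhood base $\{N_n(z):n<\omega\}$. Let $t_z=\langle N_n(z)\cap B_0:n<\omega\rangle$, a point of the Cantor set $\mathcal P(B_0)^\omega$. For $Z\subseteq D$ we have $z\in Z$ iff $t_z(n)\subseteq O_Z$ for some $n$. This is an $F_\sigma$ condition on $t_z$. Hence the points $t_z$ are distinct and form a Q-set.
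\end{proof}

For the converses we use the standard fact that a space is normal if
\begin{itemize}
\item[(N)] whenever $F$ and $H$ are disjoint closed sets, $F$ is covered by countably many clopen sets which miss $H$.
\end{itemize}

\begin{clm}\label{tail}
Let $A,B\subseteq P$ be thin, with $K(A)\cap K(B)\cap\rho[A]$ countable. Then all but a bounded part of $A$ is covered by countably many clopen subsets of $P$ which miss $B$.
\end{clm}
\begin{proof}
By Claim \ref{core}(a) and thinness, there is $\alpha<\omg$ such that $\rho(x)\in K(A)\setminus K(B)$ for all $x\in A$ above level $\alpha$, and $\pi[B^s]\subseteq\alpha$ for all $s\notin T(B)$. Take the sets $(\alpha,\omg)\times[s]$ for $s\notin T(B)$.
\end{proof}

\begin{prop}\label{qset}
If $R=\{r_\xi:\xi<\omg\}$ is a Q-set then the space $\Delta$ of Proposition \ref{ex2} is normal.
\end{prop}
\begin{proof}
We verify (N). The set $K(F)\cap K(H)\cap R$ is countable: otherwise richness, applied to $(F,\delta)$ and $(H,\delta)$ for some $\delta\in C(F)\cap C(H)$, gives a point of $F\cap H$. By Claim \ref{tail} it remains to cover $F\cap\Delta_\delta$ for a single $\delta$. If $\delta$ is not a limit then this set is clopen.

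Let $\delta$ be a limit. For each $m$, the set $\{r:(\delta,r)\in F,\ W_m(\delta,r)\cap H=\emptyset\}$ is a countable union of sets $Z$ closed in $R$. For such a $Z$ the open set $\bigcup_{r\in Z}W_m(\delta,r)$ misses $H$. It is also closed, being the trace on $\Delta$ of the closed subset
$$(\{\delta\}\times\overline Z)\cup\bigcup_{k\ge m}\bigcup_{r\in Z}V^k_{(\delta,r)}$$
of $P$. These countably many clopen sets cover $F\cap\Delta_\delta$.
\end{proof}

\begin{center}$\star$\end{center}

Now assume only $2^\omega=2^{\omg}$. We build a space, no longer scattered, by attaching an uncountable closed discrete set to each point of a suitable $Y\subseteq P$, in the spirit of Fedorchuk's resolutions. Subsets of the attached sets are separated by an independent family, as in the classical separable normal space with an uncountable closed discrete subset (see \cite{Ta}).

Let $S\subseteq\omg$ be a stationary, co-stationary set of limit ordinals. By Bernstein's recursion choose pairwise disjoint sets $B_{\delta,a}\subseteq2^\omega$, for $\delta\in S$ and $a\in[\omega]^\omega$, each of which meets every uncountable closed set. Let
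$$Y=\bigcup\{\{\delta\}\times B_{\delta,a}:\delta\in S,\ a\in[\omega]^\omega\}.$$
This set is thin. For $p\in\{\delta\}\times B_{\delta,a}$ take an independent family $\{N_{p,Z}:Z\subseteq\omg\}$ of subsets of $a$. This is where we use $2^\omega=2^{\omg}$. For $\eta<\omg$ choose a free ultrafilter $u_{p,\eta}$ on $\omega$ such that $a\in u_{p,\eta}$, and $N_{p,Z}\in u_{p,\eta}$ iff $\eta\in Z$.

Let $E_p=\{p\}\times\omg$, and let $X$ be the disjoint union of $Y$ and the sets $E_p$, $p\in Y$. Define $q:X\to Y$ by $q(p)=q(p,\eta)=p$. For $p\in Y$ and $N\subseteq\omega$ let
$$R_p(N)=\{(p,\eta):N\in u_{p,\eta}\}\cup\bigcup_{k\in N}q^{-1}[V^k_p].$$
Give $X$ the coarsest topology in which $q:X\to P$ is continuous and all sets $R_p(N)$ are clopen. It is 0-dimensional and $T_2$, and each $E_p$ is closed discrete.

If $q(x)\ne p$, then for a small box $O\ni q(x)$ the set $q^{-1}[O]$ is contained in or disjoint from $R_p(N)$. It follows that
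\begin{itemize}
\item the sets $R_p(N)$, $N\in u_{p,\eta}$, form a base at $(p,\eta)$,
\item the sets $q^{-1}[O]\setminus R_p(\omega)$, for boxes $O\ni p$, form a base at $p$.
\end{itemize}
Since $\{p\}\cup\bigcup_kV_p^k$ is closed in $P$, we also have the following.
\begin{itemize}
\item[$(**)$] If $U$ is a neighborhood of $p=(\delta,r)\in Y$ in $X$, then for every $r'\in2^\omega\setminus\{r\}$ close enough to $r$ there is a box $O'\ni(\delta,r')$ with $q^{-1}[O']\subseteq U$.
\end{itemize}
We transfer levels, boundedness and the notation of Section \ref{notesec} to $X$ through $q$. For instance, $K(F)$ means $K(q[F])$.

\begin{clm}\label{cover}
Let $\UU$ be an open cover of $X$ and let $\alpha<\omg$. Then $X_{\le\alpha}$ is covered by countably many members of $\UU$ together with countably many sets $E_p$.
\end{clm}
\begin{proof}
It is enough to cover one level $X_\delta$. For $p\in Y_\delta$ choose a box $O_p\ni p$ and $U_p\in\UU$ with $q^{-1}[O_p]\setminus R_p(\omega)\subseteq U_p$. Then $X_\delta\cap q^{-1}[O_p]\subseteq U_p\cup E_p$. Countably many of the boxes $O_p$ cover $Y_\delta$, as $\{\delta\}\times 2^\omega$ is second countable.
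\end{proof}

\begin{clm}\label{full}
Let $F\subseteq X$ be closed unbounded and let $\delta\in S\cap C(F)$.
\begin{enumerate}[(a)]
\item Every $p\in Y\cap(\{\delta\}\times K(F))$ is an accumulation point of $F$.
\item For every $s\in T(F)$ there is $p\in Y\cap(\{\delta\}\times[s])$ with $E_p\subseteq F$.
\end{enumerate}
\end{clm}
\begin{proof}
(a) As $K(F)$ is perfect, we can take $r'\in K(F)$ in $(**)$. Then $q^{-1}[O']$ meets $F\cap X_{<\delta}$ by Claim \ref{core}(c).

(b) Take $a$ from Claim \ref{core}(d), applied to $q[F]$ and $\delta$. By Claim \ref{core}(b) there is $r\in B_{\delta,a}\cap K(F)\cap[s]$. Let $p=(\delta,r)$. Every $N\in u_{p,\eta}$ meets $a$, so $R_p(N)$ meets $F$. Hence $(p,\eta)\in F$ for all $\eta$.
\end{proof}

\begin{prop}\label{ex4}
The space $X$ is normal, aD and not linearly D, and $L(X)=\omg$.
\end{prop}
\begin{proof}
Since $X$ is unbounded, Claim \ref{cover} gives $L(X)=\omg$. By Claim \ref{full}(a) closed discrete sets are bounded, so $X$ is not linearly D, as in Claim \ref{nlin}.

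Next we verify (N). If $K(F)\cap K(H)$ were uncountable, Claim \ref{full}(a) would give a point of $F\cap H$ on any level $\delta\in S\cap C(F)\cap C(H)$. So by Claim \ref{tail} it suffices to cover a bounded part of $F$. Apply Claim \ref{cover} to the family of clopen sets which miss $F$ or miss $H$. It then remains to cover $F\cap E_p$ for a single $p$. Let
$$Z=\{\eta:(p,\eta)\in F\},\qquad M=\{k:q^{-1}[V^k_p]\cap H=\emptyset\}.$$
As $H$ is closed, $M\in u_{p,\eta}$ for all $\eta\in Z$. Thus the clopen set $R_p(N_{p,Z}\cap M)$ meets $E_p$ exactly in $F\cap E_p$, and it misses $H$.

Finally, let $\UU$ be an open cover. Bounded closed sets are $\UU$-good by Claims \ref{cover} and \ref{good}(a). Let $F$ be closed unbounded. Let $\Sigma$ be the set of $s\in T(F)$ for which there is $\gamma_s<\omg$ such that each of the sets $q^{-1}[(\gamma_s,\alpha]\times[s]]$, $\alpha<\omg$, lies in some member of $\UU$.

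We claim that the closed set $K(F)\setminus\bigcup_{s\in\Sigma}[s]$ is countable. Otherwise it contains a nonempty perfect set $K$. For each $\delta\in S$ apply $(**)$ to a point of $Y\cap(\{\delta\}\times K)$, with $r'\in K$. We get $\gamma<\delta$ and $s$ such that $[s]\cap K\ne\emptyset$ and $q^{-1}[(\gamma,\delta]\times[s]]$ lies in a member of $\UU$. By the pressing down lemma one pair $(\gamma,s)$ works for unboundedly many $\delta$. Then $s\in\Sigma$, contradicting $[s]\cap K\neq\emptyset$.

By Claim \ref{core}(a) and thinness, we can now fix $\gamma\ge\sup_{s\in\Sigma}\gamma_s$ such that $\rho(q(x))\in\bigcup_{s\in\Sigma}[s]$ for all $x\in F$ above level $\gamma$. In particular $\Sigma\neq\emptyset$. Write $\Sigma=\{s_n:n<\omega\}$. Since $S$ is co-stationary, there is a strictly increasing sequence of ordinals $\delta_n\in S\cap C(F)$ above $\gamma$ whose supremum $\delta$ is not in $S$. By Claim \ref{full}(b) choose $p_n\in Y\cap(\{\delta_n\}\times[s_n])$ with $E_{p_n}\subseteq F$. The set $D=\bigcup_nE_{p_n}$ is closed discrete, because $X_\delta=\emptyset$. For $n<\omega$ and $\eta<\omg$ choose $\phi(p_n,\eta)\in\UU$ with
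$$(p_n,\eta)\in q^{-1}\bigl[(\gamma,\delta+\eta]\times[s_n]\bigr]\subseteq\phi(p_n,\eta).$$
Then $F\setminus\bigcup\phi[D]\subseteq X_{\le\gamma}$, so $F$ is $\UU$-good by Claim \ref{good}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Proposition \ref{nec} gives (3) and the forward implications in (1) and (2). The reverse implications are Propositions \ref{ex4} and \ref{qset}. For the latter, note that every subset of a Q-set is a Q-set.
\end{proof}

We leave open whether the full converse of Theorem \ref{normal}(3) holds, that is, whether $2^\mu=2^{\mu^+}$ for an arbitrary infinite $\mu$ yields a normal, aD, non linearly D-space.

\end{document}
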